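\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rw}{R^{\mathrm w}}
\newcommand{\empt}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{The weak poset Ramsey number of $B_m$ versus a large $B_n$ is $n+2^m-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weak poset Ramsey number $\Rw(B_m,B_n)$ is the least $N$ for which every
blue/red coloring of the Boolean lattice $B_N$ has a blue weak copy of $B_m$ or a
red weak copy of $B_n$. For fixed $m\ge2$ and large $n$ it was known to lie between
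$n+m+1$ and $n+2^m-1$. We prove that it equals $n+2^m-1$ whenever
$2^m\le n/(100\log n)$, a range that is best possible up to the constant. The proof
also gives exact values with more colors. For larger $m$ the growth becomes
logarithmic: $\Rw(B_m,B_n)=n+\Theta(n\log m/\log n)$ when
$(\log n)^2\le m\le n^{1/4}$.
\end{abstract}

\section{Introduction}

We study Ramsey numbers for weak copies of posets, which were introduced by Cox and
Stolee \cite{CS}. Write $B_n$ for the family of all subsets of $[n]$, ordered by
inclusion. A \emph{weak copy} of a poset $P$ in $B_N$ is the image of an injection
$\varphi:P\to B_N$ such that $x\le y$ implies $\varphi(x)\subseteq\varphi(y)$. The
copy is \emph{induced} if the converse implication holds too. Let
$\Rw(P_1,\dots,P_k)$ be the least $N$ such that every coloring of $B_N$ with the
colors $1,\dots,k$ has, for some $i$, a weak copy of $P_i$ in color $i$. Asking for
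induced copies gives the number $R(P_1,\dots,P_k)$ of Axenovich and Walzer
\cite{AW}, which is at least as large. We write $\log$ for the binary logarithm.

The basic case of both problems is that of two Boolean lattices. Axenovich and
Walzer \cite{AW} showed that
\begin{equation}\label{eq:blob}
\Rw(B_m,B_n)\le R(B_m,B_n)\le mn+m+n.
\end{equation}
Axenovich and Winter \cite{AWdiag} improved this to
$n(m-(1-o(1))\log m)$ for large $m\le n$, and proved that
$\Rw(B_n,B_n)\le0.96n^2$ for large $n$. Gajdzica, Hodor and Micek \cite{GHM}
recently showed that $R(B_n,B_n)=\Omega((n/\log n)^{3/2})$.

Our subject is the weak problem away from the diagonal. For fixed $m\ge2$ and large
$n$ the known bounds, as recorded in \cite{AWdiag}, are
\[ n+m+1\le \Rw(B_m,B_n)\le n+2^m-1. \]
The lower bound is due to Gr\'osz, Methuku and Tompkins \cite{GMT}, and the upper
bound comes from \cite{CS}. They agree for $m=2$, and after that they separate
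exponentially. We close this gap.

\begin{thm}\label{thm:cubes}
If $m\ge1$ and $2^m\le n/(100\log n)$, then
\[ \Rw(B_m,B_n)=n+2^m-1. \]
\end{thm}

\noindent
The upper bound finds a chain of $2^m$ blue sets and uses nothing about $B_m$
except its size, so one might expect it to be wasteful. Coloring by levels gives
only $n+m$, and such colorings are optimal in other problems. For instance, Bohman,
Cong, Dubroff, Huang, Li and Ngo \cite{BCDHLN} proved that the $k$-color Ramsey
number of the diamond $B_2$ is $2k$.

The induction in \cite{BCDHLN} allows a different target
poset in each color. A set of the right color is put aside as the bottom of a
diamond, so that above this set the color has a smaller target, and a color is
avoided by adding ground elements to all members of an up-set. In this way ground
elements are traded for parts of the targets. Repeating a similar up-set shift always
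obtains one set of the target for each ground element spent. We build a coloring in
which no better trade is ever available. It works for a list of targets as well,
and this is our main result.

\begin{thm}\label{thm:main}
Let $P_1,\dots,P_k$ be finite posets, each with a maximum element, and let
$K=\sum_{i=1}^k(|P_i|-1)$. If $1\le K\le n/(100\log n)$, then
\[ \Rw(P_1,\dots,P_k,B_n)=n+K. \]
\end{thm}

\noindent
Theorem~\ref{thm:cubes} is the case $k=1$, $P_1=B_m$. We also see that a diamond,
which costs two dimensions in \cite{BCDHLN}, costs three once some color has a
large Boolean lattice as its target.

\begin{corollary}
If $1\le k\le n/(300\log n)$, then
$\Rw(\underbrace{B_2,\dots,B_2}_{k},B_n)=n+3k$.
\end{corollary}

The restriction on $m$ in Theorem~\ref{thm:cubes} is needed. Beyond it the
dependence on $m$ changes from exponential to logarithmic.

\begin{thm}\label{thm:large}
Let $n$ be sufficiently large.
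\begin{itemize}
\item[(i)] If $2^m\ge200n/\log n$ and $m\le n$, then
$\Rw(B_m,B_n)\le n+\frac34\,2^m$.
\item[(ii)] If $(\log n)^2\le m\le n^{1/4}$, then
\[ n+10^{-4}\,\frac{n\log m}{\log n}\le\Rw(B_m,B_n)\le n+34\,\frac{n\log m}{\log n}. \]
\end{itemize}
\end{thm}

\noindent
In particular, $\Rw(B_m,B_n)=n+o(n)$ if and only if $m=n^{o(1)}$.

The work closest to our lower bounds is that of Axenovich and Winter \cite{AWtree}.
They built forests of sets, which they call shrubs, that meet every induced copy of
$B_n$ in a lattice of dimension $n+\Theta(n/\log n)$. We use forests of the same
kind. The new difficulty is that a weak copy need not have coordinates that survive
the embedding, and Lemma~\ref{lem:subcube} deals with this. Our upper bounds refine
the counting of orderings used in \cite{GMT} and by Winter \cite{Winter1}.

We do not determine the order of $\Rw(B_m,B_n)-n$ for $m$ between about $\log n$
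and $(\log n)^2$, where our bounds differ by a factor $O(\log\log n)$. The order
for $m>n^{1/4}$, including the diagonal, is not determined here either.

\section{Proof of Theorem~\ref{thm:main}}

Call a family $\cF\subseteq B_N$ an \emph{$n$-blocker} if it meets every weak copy
of $B_n$. We will show that an $n$-blocker in $B_{n+K}$ contains a chain of $K+1$
sets, and that $B_{n+K-1}$ has an $n$-blocker in which each member contains at most
$K$ members.

The first statement is the chain lemma of \cite{GMT}. Its proof iterates the up-set
shift, versions of which appear in \cite{AW,CS,BCDHLN}.

\begin{lem}\label{lem:shift}
Let $X$ and $Y=\{y_1,\dots,y_K\}$ be disjoint sets with $|X|=n$, and put
$Y_t=\{y_1,\dots,y_t\}$. If $\cF\subseteq2^{X\cup Y}$ is an $n$-blocker, then there
are sets $A_0\subseteq\dots\subseteq A_K\subseteq X$ with $A_t\cup Y_t\in\cF$ for
$0\le t\le K$.
\end{lem}

\begin{proof}
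Let $\cH_0=2^X$. For $0\le t\le K$, let $\cH_{t+1}$ be the up-set in $2^X$
generated by those $A\in\cH_t$ for which $A\cup Y_t\in\cF$. Then
$\cH_0\supseteq\cH_1\supseteq\cdots$. If $\cH_{K+1}$ has a member, we find
$A_K,\dots,A_0$ by following generators backwards. Otherwise, let $t(A)\le K$ be
the largest $t$ with $A\in\cH_t$. The map $A\mapsto A\cup Y_{t(A)}$ is injective
and order-preserving, and its image misses $\cF$. This is a contradiction.
\end{proof}

The next lemma says that a weak copy with few spare dimensions contains a large
induced copy. Moreover, the coordinates of the induced copy can be taken in
prescribed blocks.

\begin{lem}\label{lem:subcube}
Let $K\ge1$ and $N=n+K-1$. Let $\varphi:B_n\to B_N$ be injective and
order-preserving, and let $Z_1,\dots,Z_L$ be pairwise disjoint nonempty subsets of
$[N]$. Then there are a union $X$ of at least $L/2-2K$ of the sets $Z_i$, sets
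$U\subseteq Y\subseteq[N]\setminus X$ with
\[ |Y|\le2K-2 \qquad\text{and}\qquad |Y\setminus U|\le K-1, \]
and an order-preserving map $\psi:2^X\to\varphi(B_n)$ such that
$A\cup U\subseteq\psi(A)\subseteq A\cup Y$ for all $A\subseteq X$.
\end{lem}

\begin{proof}
Put $e(A)=|\varphi(A)|-|A|$. As $\varphi$ is strictly increasing along chains, $e$
is nondecreasing and $0\le e\le K-1$. Start from $\empt$ and add one element at a
time for as long as some element increases $e$. Let $A_0$ be the resulting set, and
put $e_0=e(A_0)$ and $U=\varphi(A_0)$. Then $|A_0|\le e_0$, and so $|U|\le2e_0$.

For every $x\in[n]\setminus A_0$ we have $e(A_0\cup\{x\})=e_0$. Hence
$\varphi(A_0\cup\{x\})=U\cup\{\sigma(x)\}$ for a single element $\sigma(x)\notin U$.
The map $\sigma$ is injective, and its image $V$ omits $K-1+|A_0|\le2K-2$ elements
of $[N]$. For $A\subseteq V$ define $\psi(A)=\varphi(A_0\cup\sigma^{-1}(A))$. This
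map is order-preserving, and
\begin{equation}\label{eq:growth}
A\cup U\subseteq\psi(A),\qquad |\psi(A)\setminus(A\cup U)|\le K-1-e_0 .
\end{equation}

Let $\cZ$ be the collection of those $Z_i$ that lie inside $V$, so that
$|\cZ|\ge L-2K$. Say that $\cQ\subseteq\cZ$ \emph{spoils} $Z\in\cZ\setminus\cQ$ if
some $x\in Z$ satisfies
\[ x\in\psi\Bigl(\bigcup\cQ\cup(Z\setminus\{x\})\Bigr). \]
Each $\cQ$ spoils at most $K-1$ sets. To see this, pick such an element $x$ in
every spoiled set, and let $A$ be obtained from $V$ by removing all the picked
elements. All of them lie in $\psi(A)\setminus(A\cup U)$, and \eqref{eq:growth}
applies.

Now let $\cQ$ be a uniformly random subcollection of $\cZ$. Fix $Z\in\cZ$. The
event that $\cQ\setminus\{Z\}$ spoils $Z$ is independent of the event $Z\in\cQ$,
which has probability $1/2$. So the expected number of $Z\in\cQ$ spoiled by
$\cQ\setminus\{Z\}$ equals the expected number of $Z\notin\cQ$ spoiled by $\cQ$,
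and this is at most $K-1$. Hence for some $\cQ$ at least $|\cZ|/2-K\ge L/2-2K$
members $Z$ of $\cQ$ are not spoiled by $\cQ\setminus\{Z\}$. Let $X$ be their
union.

By monotonicity $x\notin\psi(X\setminus\{x\})$ for all $x\in X$, and therefore
$\psi(A)\cap X=A$ for all $A\subseteq X$. With $Y=\psi(X)\setminus X$ we get
$\psi(A)\subseteq A\cup Y$. Finally, \eqref{eq:growth} gives
$|Y\setminus U|\le K-1-e_0$, and so $|Y|\le K-1+e_0\le2K-2$.
\end{proof}

We will always use Lemma~\ref{lem:subcube} in the following way. Call a set $S$
\emph{safe} if $S\subseteq\psi(S\cap X)$. Both $\empt$ and $U$ are safe, and a safe
set $S$ can be enlarged in two ways.
\begin{itemize}
\item[(S1)] If $D\subseteq X$, then $S\cup D$ is safe.
\item[(S2)] If $S\notin\varphi(B_n)$, then $S\cup\{y\}$ is safe for some
$y\in Y\setminus S$.
\end{itemize}
The first holds because $\psi$ is order-preserving and $\psi(A)\supseteq A$. For
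the second, $\psi(S\cap X)$ belongs to $\varphi(B_n)$, so it contains $S$ properly,
and every element of the difference lies in $Y$.

Each use of (S2) spends one element of $Y$. We now construct a blocker that forces
$K$ such steps. Between steps we use (S1) to write down what has happened, and this
keeps sets with different histories incomparable.

\begin{lem}\label{lem:forest}
Let $1\le K\le n/(100\log n)$ and $N=n+K-1$. There are pairwise disjoint families
$\cF_1,\dots,\cF_K\subseteq B_N$ whose union $\cF$ is an $n$-blocker, and such that
every member of $\cF$ contains at most one member of each $\cF_i$.
\end{lem}

\begin{proof}
The hypothesis forces $\log n\ge8$ and $N\le2n$. Let $b=\lceil3\log N\rceil$, so
that $2b\le6\log n+8\le7\log n$. Put $L=14K$. Since $2bL\le n$, we can fix pairwise
disjoint sets $Z_1,\dots,Z_L\subseteq[N]$ of size $2b$, which we call blocks.

Choose a prime $q$ with $N<q\le2N$, and regard $[N]$ as a subset of $\mathbb F_q$.
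A \emph{label} is a triple $(j,v,y)\in[5K]\times\mathbb F_q\times([N]\cup\{0\})$.
There are at most $20KN^2\le N^3\le\binom{2b}{b}$ labels. So for each $z\in[L]$ we
can assign to the labels distinct $b$-element sets $M_z(j,v,y)\subseteq Z_z$. For
$Y\subseteq[N]$ let
\[ f_Y(t)=\prod_{y\in Y}(t-y)\in\mathbb F_q[t]. \]
The values of $f_Y$ will serve as a Reed--Solomon encoding of $Y$ \cite{RS}.

A \emph{record} of length $r<5K$ consists of a set $Y\subseteq[N]$ with
$|Y|\le2K-2$ and a list of pairs $(z_1,y_1),\dots,(z_r,y_r)$. We require that
$z_1,\dots,z_r$ are distinct indices of blocks disjoint from $Y$, and that
$y_j\in Y\cup\{0\}$ for all $j$. The \emph{set} of this record is
\[ S=\bigl(\{y_1,\dots,y_r\}\setminus\{0\}\bigr)\cup
     \bigcup_{j=1}^r M_{z_j}\bigl(j,f_Y(z_j),y_j\bigr). \]
For $i\in[K]$, let $\cF_i$ consist of the sets of the records of length $4K+i-1$.

Suppose that $S'\subseteq S$ are the sets of two records of length at least $4K$.
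We use primes for the data of the record of $S'$. If a block is disjoint from $Y$,
then its intersection with $S$ is either empty or one of the $b$-element sets in
the union above. Consider an index $j\le r'$ for which $Z_{z'_j}$ is disjoint from
$Y$. The $b$-element set that $S'$ has in this block must coincide with the one
that $S$ has there, so the two labels are equal. That is,
\begin{equation}\label{eq:agree}
j\le r,\qquad z_j=z'_j,\qquad y_j=y'_j,\qquad f_Y(z'_j)=f_{Y'}(z'_j).
\end{equation}
At most $2K-2$ blocks meet $Y$, so \eqref{eq:agree} holds for at least $2K+2$
indices $j$. The polynomials $f_Y$ and $f_{Y'}$ have degree at most $2K-2$, so they
are equal, and $Y=Y'$. But then every block $Z_{z'_j}$ is disjoint from $Y$, and
\eqref{eq:agree} holds for all $j\le r'$. Thus the record of $S'$ is an initial
segment of the record of $S$. It follows that the families $\cF_i$ are disjoint,
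and that $S$ contains at most one member of each of them.

It remains to show that $\cF$ is an $n$-blocker. Suppose that $\varphi(B_n)$ is a
weak copy that misses $\cF$, and apply Lemma~\ref{lem:subcube} to the blocks. Then
$X$ contains at least $5K$ blocks, and these are disjoint from $Y$. Let
$z_1,\dots,z_{5K}$ be distinct indices of such blocks. Let $y_1,\dots,y_{4K}$ list
the elements of $U$, followed by zeros. Together with $Y$ these data form a record
of length $4K$, whose set is safe by (S1).

Assume that we have a record of length $r$, where $4K\le r\le5K-1$, whose set $S$
is safe and contains $U$. Since $S\in\cF$, (S2) provides
$y_{r+1}\in Y\setminus S$ such that $S\cup\{y_{r+1}\}$ is safe. If $r<5K-1$ we
append the pair $(z_{r+1},y_{r+1})$, and the set of the longer record is safe by
(S1). This process produces $K$ distinct elements $y_{4K+1},\dots,y_{5K}$ of
$Y\setminus U$, which contradicts $|Y\setminus U|\le K-1$.
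\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Color $B_{n+K}$ with $k+1$ colors, and suppose that there is no weak copy of $B_n$
in the last color. The sets of the other colors form an $n$-blocker, so by
Lemma~\ref{lem:shift} they include a chain of $K+1$ sets. For some $i\le k$ this
chain has at least $|P_i|$ sets of color $i$. These contain a weak copy of $P_i$.

For the lower bound, take the families $\cF_1,\dots,\cF_K\subseteq B_{n+K-1}$ from
Lemma~\ref{lem:forest}. Distribute them among the first $k$ colors so that color
$i$ receives $|P_i|-1$ of them, and give all remaining sets the last color. There
is no weak copy of $B_n$ in the last color. In a weak copy of $P_i$ in color $i$,
the image of the maximum element would contain $|P_i|$ sets of color $i$, counting
itself. By Lemma~\ref{lem:forest} it contains at most $|P_i|-1$.
\end{proof}

\begin{rem}
Taking complements shows that Theorem~\ref{thm:main} also holds when every $P_i$
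has a minimum element. Some assumption of this kind is necessary. If $P$ is a fixed
antichain with at least three elements, then $\Rw(P,B_n)\le R(P,B_n)=n+3$ for large
$n$, by a result of Winter \cite{Winter3}.
\end{rem}

\section{Proof of Theorem~\ref{thm:large}}

Throughout this section $n$ is sufficiently large. We begin with the upper bounds.
The point is to apply Lemma~\ref{lem:shift} to many orderings of $Y$, and to show
that the resulting chains cannot all overlap heavily.

\begin{lem}\label{lem:count}
Let $m,\lambda\ge1$, and let $\cG$ be a family of fewer than $2^m$ subsets of an
$s$-element set. At most $(2m)^ss^{\lambda}$ orderings of this set have fewer than
$\lambda$ nonempty initial segments outside $\cG$.
\end{lem}

\begin{proof}
Take such an ordering and put $t_0=0$. Given $t_i$, let $t_{i+1}$ be the least
$t\ge t_i+m$ such that the initial segment of length $t$ belongs to $\cG$, and stop
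if there is none. At most $s/m$ segments are selected, so there are at most
$(|\cG|+1)^{s/m}\le2^s$ possibilities for their sequence.

This sequence cuts the ordering into pieces, and determines the set of elements in
each piece. A piece of length $g>m$ accounts for at least $g-m$ initial segments
outside $\cG$. Hence the numbers $(g-m)^+$ sum to less than $\lambda$. Since
$g!\le m^gs^{(g-m)^+}$, the pieces can be ordered in at most $m^ss^\lambda$ ways.
\end{proof}

\begin{lem}\label{lem:upper}
Let $1\le m\le n^{1/4}$ and $0\le a\le m$ be integers with
$(a+1)2^{m-a}\le n/\log n$. Then
\[ \Rw(B_m,B_n)\le n+33\,\frac{n\log(a+2)}{\log n}. \]
\end{lem}

\begin{proof}
Put
\[ J=2a+2,\qquad s=\left\lceil\frac{16n\log(a+2)}{(a+1)\log n}\right\rceil,
   \qquad \lambda=2^{m-a},\qquad K=Js. \]
Then $K\le33n\log(a+2)/\log n$ and $\lambda\le s/4$. Also $s\ge n^{2/3}$, and so
$2em\le\sqrt s$. Let $\cF$ be an $n$-blocker in $2^{X\cup Y}$, where $|X|=n$ and
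$|Y|=K$. It is enough to find a weak copy of $B_m$ in $\cF$.

Partition $Y$ into sets $W_1,\dots,W_J$ of size $s$. Consider the $(s!)^J$
orderings of $Y$ that list $W_1$ first, then $W_2$, and so on. For each of them fix
a chain $A_t\cup Y_t$ as in Lemma~\ref{lem:shift}. The nested sequence
$(A_s,A_{2s},\dots,A_{Js})$ takes at most $(J+1)^n$ values. So it is the same for
all orderings in some collection $\Pi$ with $|\Pi|\ge(s!)^J(J+1)^{-n}$.

Let \emph{stage} $j$ consist of the sets $A_t\cup Y_t$ with $(j-1)s<t\le js$ that
arise from orderings in $\Pi$. By the choice of $\Pi$, every set in one stage is a
proper subset of every set in a later stage. Let $\Pi_j$ be the collection of
orderings of $W_j$ that occur in $\Pi$, and call stage $j$ \emph{rich} if
$|\Pi_j|>s^{-s/4}s!$. We have $|\Pi|\le\prod_j|\Pi_j|$ and
\[ \frac{(a+1)s\log s}{4}\ge2n\log(a+2)>n\log(J+1). \]
Hence at most $a$ stages fail to be rich, and at least $a+1$ are rich.

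We claim that a rich stage $j$ contains $2^a$ pairwise disjoint chains of $\lambda$
sets each. Suppose that fewer have been chosen so far, and let $\cG$ be the family
of intersections of their members with $W_j$. Then $|\cG|<2^m$. Moreover,
\[ (2m)^ss^\lambda\le e^{-s}s^{3s/4}\le s^{-s/4}s!<|\Pi_j|. \]
By Lemma~\ref{lem:count}, some ordering in $\Pi_j$ has at least $\lambda$ nonempty
initial segments outside $\cG$. Extend it to an ordering in $\Pi$. The chain of
that ordering has $\lambda$ sets in stage $j$ that have not been used. This proves
the claim.

To each $I\subseteq[a]$ assign its own chain in rich stage number $|I|+1$, counted
from below. Map the $\lambda$ sets $A\subseteq[m]$ with $A\cap[a]=I$ onto this
chain in order of nondecreasing size. The resulting map $B_m\to\cF$ is injective
and order-preserving.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:large}]
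For (ii), take $a=m$ in Lemma~\ref{lem:upper}. For (i) we may assume
$m\le n^{1/4}$, since otherwise \eqref{eq:blob} suffices. Put
$\theta=2^m(\log n)/n\ge200$, and let $a\ge0$ be the least integer with
$2^a/(a+1)\ge\theta$. Then $12\le a\le m$, and Lemma~\ref{lem:upper} applies. As
$a\ge12$,
\[ 33\log(a+2)\le\frac34\cdot\frac{2^{a-1}}{a}<\frac34\,\theta. \]
This gives the bound in (i).
\end{proof}

We turn to the lower bound in (ii), so let $(\log n)^2\le m\le n^{1/4}$. The forest
in Lemma~\ref{lem:forest} remembers its whole history, at a cost of
$\Theta(\log n)$ ground elements per step. We now use $G$ generations of shorter
forests, each of which remembers only its own steps. A generation adds a fraction
$O(1/G)$ of the ground set, so each added element can carry about $\log G$ bits.
The same principle underlies the codes of Rivest and Shamir \cite{WOM} for reusing
write-once memory.

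Define
\[ G=\lfloor m^{1/3}\rfloor,\qquad
   \mu=\left\lceil\frac{4\log n}{\log G}\right\rceil,\qquad
   r=\left\lfloor\frac{n}{100G(\mu+1)}\right\rfloor,\qquad d=r(\mu+1), \]
and put $K=\lfloor Gr/2\rfloor$ and $N=n+K-1$. Since
$m^{1/4}\le G\le n^{1/12}$, we have $\mu+1\le20\log n/\log m$. It follows that
\begin{equation}\label{eq:parameters}
\frac{n\log m}{10^4\log n}\le\frac{n}{500(\mu+1)}\le K\le\frac{n}{200},
\qquad \sqrt n\le d\le\frac{n}{100G}.
\end{equation}

Let $T=4^\mu N^2$. Consider the rooted tree whose vertices are the sequences of at
most $r$ pairs $(y,u)\in[N]\times[T]$, where a child is obtained by appending one
pair. We will give each vertex $w$ other than the root a $\mu$-element set
$M(w)\subseteq[N]$. Given these sets, define $C(v)=\empt$ for the root $v$, and
\[ C(w)=C(v)\cup\{y\}\cup M(w) \]
when $w$ is obtained from $v$ by appending $(y,u)$. Note that $|C(v)|\le d$ for all
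$v$.

\begin{lem}\label{lem:random}
The sets $M(w)$, and families $\cR_g$ of $(3g-1)d$-element subsets of $[N]$ for
$g\in[G]$, can be chosen so that the following hold.
\begin{itemize}
\item[(a)] If $v$ has depth less than $r$, $y\in[N]$, and $V\subseteq[N]$ has
$|V|\ge N/3$, then some child $w$ of $v$ whose last pair begins with $y$ has
$M(w)\subseteq V$.
\item[(b)] If $|D|\le d$, then at most $N$ vertices $v$ have $C(v)\subseteq D$.
\item[(c)] If $S,V\subseteq[N]$ are disjoint, $|S|=3(g-1)d$ and $|V|\ge N/3$, then
$S\subseteq R\subseteq S\cup V$ for some $R\in\cR_g$.
\item[(d)] A set of size at most $3gd$ contains at most $N$ members of $\cR_g$.
\end{itemize}
\end{lem}

\begin{proof}
Choose each $M(w)$ uniformly at random. Include each set of size $(3g-1)d$ in
$\cR_g$ with probability $p=\binom Nd^{-1}$. All choices are independent. We show
that each property fails with probability $o(1)$.

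For (a), each of the $T$ relevant sets $M(w)$ lies in $V$ with probability at least
$4^{-\mu}$. So a given triple $(v,y,V)$ fails with probability at most $e^{-N^2}$.
There are $2^{O(N\log N)}$ triples.

If (b) fails for $D$, then some subtree consisting of the root and $N$ further
vertices has $M(w)\subseteq D$ for each of these $N$ vertices. There are at most
$(4NT)^N$ such subtrees, since there are at most $4^N$ plane trees with $N$ edges.
Each has this property with probability at most $(d/N)^{\mu N}$. Using
$G^\mu\ge n^4\ge N^3$, we get
\[ NT\left(\frac dN\right)^\mu\le\frac{N^3}{(25G)^{\mu}}\le\frac1{16}. \]
So a given $D$ fails with probability at most $4^{-N}$, and there are at most $2^N$
choices of $D$.

For (c), the expected number of suitable sets $R$ is
\[ \binom{|V|}{2d}p\ge\left(\frac N{6d}\right)^{2d}\left(\frac d{eN}\right)^d
   =\left(\frac{N}{36ed}\right)^d\ge2^d\ge N^2. \]
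So each of the at most $G\cdot3^N$ triples $(g,S,V)$ fails with probability at most
$e^{-N^2}$.

For (d), a set of size at most $3gd$ has at most $\binom Nd=1/p$ subsets of size
$(3g-1)d$. The probability that at least $N$ of them lie in $\cR_g$ is at most
$1/N!$. There are at most $G\cdot2^N$ choices of $g$ and the set.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:large}]
Fix a choice as in Lemma~\ref{lem:random}. For $g\in[G]$ let
\[ \cF_g=\{R\cup C(v):\ R\in\cR_g,\ v\text{ a vertex},\ R\cap C(v)=\empt\}, \]
and let $\cF=\cF_1\cup\dots\cup\cF_G$. We show that $\cF$ contains no weak copy of
$B_m$ and is an $n$-blocker in $B_N$. Coloring $\cF$ blue and its complement red
then gives $\Rw(B_m,B_n)\ge n+K$, and \eqref{eq:parameters} finishes the proof.

The members of $\cF_g$ have sizes between $(3g-1)d$ and $3gd$, and these ranges are
disjoint. Each $S\in\cF_g$ contains at most $N^2$ members of $\cF_g$. Indeed, (d)
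leaves at most $N$ choices of $R\subseteq S$, and then (b) with $D=S\setminus R$
leaves at most $N$ choices of $v$.

Suppose that $\cF$ contains a weak copy of $B_m$, and put $h=\lfloor m/G\rfloor$.
The $G+1$ sets $\empt,[h],[2h],\dots,[Gh]$ are mapped to a chain, so two
consecutive ones are mapped into the same $\cF_g$. By considering sizes we see that
all $2^h$ sets between these two are mapped into $\cF_g$ as well. Hence
$2^h\le N^2$. This is false, because $h\ge(\log n)^{4/3}-1$.

Finally, suppose that a weak copy $\varphi(B_n)$ misses $\cF$. Apply
Lemma~\ref{lem:subcube}, taking the $N$ singletons as the sets $Z_i$. By
\eqref{eq:parameters}, every set $S$ with $|S|\le3Gd$ satisfies
\[ |X\setminus S|\ge N/2-2K-3Gd\ge N/3. \]
We show by induction that for $0\le g\le G$ there is a safe set of size $3gd$
containing $gr$ elements of $Y$. For $g=0$ we take $\empt$.

Let $S$ be such a set for $g-1$. By (c) and (S1), adding elements of $X$ to $S$
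yields a safe set $R\in\cR_g$. We now walk down the tree from the root. Suppose
that we are at a vertex $v$ of depth less than $r$, that $R\cap C(v)=\empt$, and
that $S'=R\cup C(v)$ is safe. Since $S'\in\cF$, (S2) gives $y\in Y\setminus S'$
such that $S'\cup\{y\}$ is safe. By (a), some child $w$ of $v$ whose last pair
begins with $y$ has $M(w)\subseteq X\setminus S'$. Then $R\cap C(w)=\empt$, and
$R\cup C(w)$ is safe by (S1). This step adds exactly $\mu+1$ elements, of which one
is in $Y$. After $r$ steps we reach the set required for $g$.

Taking $g=G$ gives $|Y|\ge Gr\ge2K$, which contradicts $|Y|\le2K-2$.
\end{proof}

\medskip

\noindent
{\bf AI statement.} The results and the text of this paper were produced by an AI
system.

\end{document}
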